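# Convergence of the Picard iterates for derivative nonlinear wave equations with random data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Box u=Q(\partial u,\partial u)$ on $\mathbb R^{1+d}$, $d\ge2$, with Wiener-randomized data. For every quadratic nonlinearity, the Picard iterates converge almost surely to a local solution if the data lie in $H^s\times H^{s-1}$ with $s>1$. In fact $H^1\times L^2$ with $\gamma>\frac12$ logarithmic derivatives suffices, and at $\gamma=\frac12$ solutions can fail to exist. For null forms the iterates converge in $H^1\times L^2$ itself, and for all $s>\frac34$. For the forms $Q_{ij}$ they converge for all $s>\frac12$, and this exponent cannot be lowered.

## 1. Introduction

Let $d\ge2$, $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla)$ and $\mathcal H^s=H^s\times H^{s-1}$. We consider

$$\Box u=Q(\partial u,\partial u),\qquad (u,\partial_tu)|_{t=0}=\phi^\omega. \tag{1}$$

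Here $u:\mathbb R^{1+d}\to\mathbb C^m$, and $Q$ is any bilinear map with constant coefficients. The Picard iterates all have data $\phi^\omega$ and solve

$$\Box u^{(0)}=0,\qquad \Box u^{(n+1)}=Q(\partial u^{(n)},\partial u^{(n)}).$$

Statements about $u$ in $C_t\mathcal H^s$ refer to the pair $(u,\partial_tu)$. We call $Q$ *null* if each of its components is a linear combination of the forms

$$Q_0(f,g)=\partial_tf\,\partial_tg-\nabla f\cdot\nabla g,\quad Q_{0j}(f,g)=\partial_tf\,\partial_jg-\partial_jf\,\partial_tg,\quad Q_{ij}(f,g)=\partial_if\,\partial_jg-\partial_jf\,\partial_ig,$$

applied to pairs of components.

**Randomization.** We use the Wiener randomization [ZF, LM, BOP]. Fix $\psi\in C_c^\infty(\mathbb R^d)$ with $\sum_{k\in\mathbb Z^d}\psi(\xi-k)=1$, and let $P_k=\psi(D-k)$. To obtain $\phi^\omega$, replace each scalar component $\phi^c$ of $\phi=(\phi_0,\phi_1)$ by $\sum_kg^c_kP_k\phi^c$.

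We assume that the vectors $(g^c_k,g^c_{-k})_c$, indexed by the pairs $\{k,-k\}$, are independent and have symmetric laws. We also assume $\mathbb E|g_k^c|^{2l}\le(2l-1)!!$ for all $l\ge1$. This covers random signs and standard Gaussians, with or without the reality condition $g_{-k}=\overline{g_k}$.

### Previous results

Deterministically, (1) is locally well-posed for $s>\max(\frac d2,\frac{d+5}4)$; see [PS, T] and the references in [B], and see [L] for counterexamples. For null forms, $s>\frac d2$ suffices if $d\ge3$ or if only $Q_0$ occurs [KM, KS]. For the other null forms in $d=2$, Zhou [Z] proved well-posedness for $s>\frac54$. He also showed that the estimate for the first iterate with $Q_{12}$ fails for $1\le s\le\frac54$.

For random data, the best results I know are these.

* Chanillo, Czubak, Mendelson, Nahmod and Staffilani [CCMNS] treat $\phi\in\mathcal H^1$, random signs, and $d=2$ (also $d=3,4$). They show that each iterate almost surely lies in $C_t(\dot H^1\times L^2)$ on a common interval. Their bounds grow like $(2^n)!$ and give neither convergence nor a solution.
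* Bringmann [B] constructs solutions for the nonlinearity $|\nabla u|^2$ when $d=3$ and $s\ge1.984$, using a modified iteration. He expects his method to give $s\ge1.7281$ when $d=2$.

Small-data results for related equations, with different randomizations, appear in [BK, KLS].

### New results

Put $\|\phi\|_{1,\gamma}=\|\log^\gamma(2+|D|)\phi\|_{\mathcal H^1}$. On $[-T,T]\times\mathbb R^d$, put

$$\|v\|_{X_T}=\|v\|_{L^\infty_tL^2_x}+T^{-1/2}\|v\|_{L^2_tL^\infty_x}.$$

Constants may depend on $d,Q,\psi,\gamma,s$, but never on $\phi,T,\lambda,n$.

**Theorem 1 (all quadratic nonlinearities).** *Let $\gamma>\frac12$ and $\|\phi\|_{1,\gamma}<\infty$. There are $c,C>0$ such that, if $\lambda\ge1$ and $T\lambda\|\phi\|_{1,\gamma}\le c$, the following holds with probability at least $1-e^{-\lambda^2}$. Problem (1) has a unique solution $u\in C([-T,T];\mathcal H^1)$ with $\partial u\in L^2_tL^\infty_x$, and*

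$$\|\partial u^{(n)}\|_{X_T}+2^n\|\partial u^{(n)}-\partial u\|_{X_T}\le C\lambda\|\phi\|_{1,\gamma}\qquad\text{for all }n\ge0.$$

*If $\phi\in\mathcal H^s$ with $s>1$, the iterates also converge in $C([-T,T];\mathcal H^s)$, with $c$ depending on $s$.*

Below $\mathcal H^1$, we define $Q(\partial u,\partial u)$ as the distributional limit of $Q(\partial u_{<N},\partial u_{<N})$ along dyadic $N\to\infty$, where $u_{<N}=1_{\langle D\rangle<N}u$. The existence of this limit is part of the next theorem.

**Theorem 2 (null forms).** *Let $Q$ be null and $s>\frac34$. If only the forms $Q_{ij}$ occur, assume only $s>\frac12$. There are $c,\delta>0$ such that, if $\phi\in\mathcal H^s$, $\lambda\ge1$, $T\le1$ and $T^\delta\lambda\|\phi\|_{\mathcal H^s}\le c$, the following holds with probability at least $1-e^{-\lambda^2}$.*

*All the iterates are defined, and they converge geometrically in $C([-T,T];\mathcal H^s)$ to a solution $u$ of (1). The smooth solutions with data truncated to $|k|\le2^{2^j}$ all exist on $[-T,T]$, and they converge to $u$ in $C_t\mathcal H^{s'}$ for every $s'<s$.*

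Letting $\lambda\to\infty$ shows that, in both theorems, convergence holds almost surely for some $T(\omega)>0$.

**Theorem 3 (sharpness).** *Let $\operatorname{supp}\psi\subset(-1,1)^d$, and let the $g_k^c$ be signs with $g^c_{-k}=g^c_k$.*

*(a) Let $m=1$, and let the nonlinearity be $\pm(\partial_tu)^2$, $\pm(\partial_1u)^2$ or $\pm\nabla u\cdot\nabla u$. There is a real $\phi$ with $\|\phi\|_{1,1/2}<\infty$ such that, for every choice of signs and every $T>0$, (1) has no real distributional solution in $C([0,T];\mathcal H^1)$. In particular, the iterates do not converge in that space.*

*(b) Let $m=2$, and let the nonlinearity be $(Q_{12}(u^1,u^2),0)$. There is $\phi\in\bigcap_{s<1/2}\mathcal H^s$ such that, for every choice of signs and every $T>0$, the limit defining $Q(\partial u^{(0)},\partial u^{(0)})$ on $(-T,T)\times\mathbb R^d$ does not exist.*

For null forms, Theorem 2 upgrades [CCMNS] to uniform bounds and convergence under the same hypothesis on the data. It also goes below the scaling regularity in every dimension. For general $Q$, Theorem 1 lowers Bringmann's exponent $1.984$ to any $s>1$, in every dimension. Theorem 3(a) shows that its logarithmic hypothesis is optimal.

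### Method

Moment bounds for a term of degree $r$ in the random coefficients lose a factor $r^{r/2}$, which cannot be summed. We therefore reveal the coefficients scale by scale. At frequency $N$, we use probability only for trees with at most about $\log N$ leaves. This costs about $\sqrt{\log N}$ per newly revealed leaf. A deterministic lemma then controls all larger trees, at a cost per leaf whose product over all scales is finite. Unrevealed frequencies are carried through the induction as free indices.

Several ingredients are borrowed. Tree expansions with unit-scale Bernstein estimates come from [CCMNS]. Conditioning on lower frequencies and keeping free indices is in the spirit of [B] and of random tensors [DNY]. Doubly exponential blocks come from the classical proof of the Paley–Zygmund theorem [K].

## 2. An exponential bound for all trees

The *spectrum* of a function means its Fourier support in $x$. If the spectrum of $h$ lies in a ball of radius $R$, with any centre, then Bernstein's inequality gives

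$$\|h\|_{L^\infty_x}\le C_dR^{d/p}\|h\|_{L^p_x},\qquad p\ge2. \tag{2}$$

Let $Z$ be a Banach space of vector-valued distributions in $(t,x)$. We make three assumptions.

**(H1)** There are a $\sigma$-finite measure space $\Sigma$ and a linear map $\Gamma:Z\to L^2(\Sigma\times\mathbb R^d;\mathbb C^\ell)$ of norm at most $1$ that does not enlarge spectra.

Define
$$\|v\|_Y=\|\Gamma v\|_{L^2(\Sigma;L^\infty_x)},\qquad \|v\|_X=\max(\|v\|_Y,\|v\|_Z).$$
By Fatou's lemma, $\|\cdot\|_Y$ is lower semicontinuous on $Z$. Hence $X=\{v\in Z:\|v\|_Y<\infty\}$ is complete. By (2), $X$ contains every element of $Z$ with bounded spectrum.

**(H2)** A bilinear map $\mathcal B:X\times X\to Z$ satisfies
$$\|\mathcal B(v,w)\|_Z\le\beta\min\big(\|v\|_Y\|w\|_Z,\ \|v\|_Z\|w\|_Y\big).$$
If $v$ and $w$ have bounded spectra, the spectrum of $\mathcal B(v,w)$ lies in the sum of those spectra.

**(H3)** Elements $e_{k,a}$, for $k\in\mathbb Z^d$ and $1\le a\le A$, lie in a subspace of $Z$ whose norm comes from an inner product. Each $e_{k,a}$ has spectrum in a ball of radius $R_0$ centred at $k$ or at $-k$. For some $\gamma>\frac12$,
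$$\sum_{k,a}\log^{2\gamma}(2+|k|)\,\|e_{k,a}\|_Z^2\le\mathcal N^2.$$
The random vectors $g_k=(g_{k,a})_a$ are independent and symmetric, and $\mathbb E|g_{k,a}|^{2l}\le(2l-1)!!$.

Put $N_j=2^{2^j}$ and $V_0=0$. For $j\ge1$, put $V_j=\sum_{|k|\le N_j}\sum_ag_{k,a}e_{k,a}$.

A *tree* is a finite ordered full binary tree. There are at most $4^{n-1}$ trees with $n$ leaves. We write $\tau(V)$ for the result of putting $V$ at each leaf of $\tau$ and applying $\mathcal B$ at each internal vertex.

**Theorem 4.** *There is $C=C(d,\gamma,A,R_0)$ such that, for each $\lambda\ge1$, the following holds with probability at least $1-e^{-\lambda^2}$. The sequence $V_j$ converges in $Z$ to a limit $V_\infty$. For every $n$ and every tree $\tau$ with $n$ leaves,*

$$\|\tau(V_j)\|_X\le\beta^{n-1}K^n\quad(1\le j\le\infty),\qquad K=C\lambda\mathcal N, \tag{3}$$

*and $\tau(V_j)\to\tau(V_\infty)$ in $Z$.*

### 2.1 Matching norms

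Let $I$ be a finite set and let $H:(\mathbb Z^d)^I\to[0,\infty]$. A *matching* $M$ of $I$ is a possibly empty family of disjoint two-element subsets of $I$. Define $[H]_M$ in three steps:

1. Set the two variables in each pair of $M$ equal.
2. Take the $\ell^2$ norm in the unmatched variables.
3. Sum over the paired variables.

Let $[H]=\max_M[H]_M$. If $I$ is empty, $[H]=H$. These quantities are monotone, homogeneous and subadditive.

Minkowski's inequality gives two properties. If $H$ depends on a parameter and $p\ge2$, then

$$\big\|[H]_M\big\|_{L^p}\le\big[\|H\|_{L^p}\big]_M. \tag{4}$$

If $M$ and $M'$ are matchings of two disjoint groups of variables $\mathbf k$ and $\mathbf k'$, then

$$\big[[H(\cdot,\mathbf k')]_M\big]_{M'}\le[H]_{M\cup M'}. \tag{5}$$

Now let $M$ be a matching of $I_1\sqcup I_2$, and let $M_i$ consist of its pairs inside $I_i$. Then

$$[H_1\otimes H_2]_M\le[H_1]_{M_1}[H_2]_{M_2}. \tag{6}$$

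Indeed, the $\ell^2$ norm in the unmatched variables factorizes, and we apply Cauchy–Schwarz to the sum over pairs joining $I_1$ to $I_2$. By iteration, (6) holds for any number of factors.

**Lemma 5.** *Let $|J|=r\ge1$, and fix labels $a_i$ for $i\in J$. Let $c$ be a finitely supported function on $(\mathbb Z^d)^J$ with values in an inner product space. For even $p\ge2$,*

$$\Big\|\sum_{\mathbf k}c(\mathbf k)\prod_{i\in J}g_{k_i,a_i}\Big\|_{L^p_\omega}\le\sum_Mw_M\big[|c|\big]_M,\qquad w_M=(pr)^{r/2-|M|},$$

*where $M$ runs over the matchings of $J$. Moreover, $\sum_Mw_M\le(2\sqrt{pr})^r$.*

*Proof.* Expand the $p$-th moment, using $|\cdot|^p=\langle\cdot,\cdot\rangle^{p/2}$. Each term has $pr$ indices, labelled by $J\times\{1,\dots,p\}$.

If some value $k$ occurs an odd number of times, the expectation vanishes by independence and symmetry. If each value $k$ occurs $2l_k$ times, Hölder's inequality bounds the expectation by $\prod_k(2l_k-1)!!$. This is the number of perfect matchings that pair only equal values.

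Summing over perfect matchings $P$ of $J\times\{1,\dots,p\}$ and using (6), we bound the moment by
$$\sum_P\big[|c|^{\otimes p}\big]_P\le\sum_P\prod_{l=1}^p\big[|c|\big]_{M_l},$$
where $M_l$ consists of the pairs of $P$ inside the $l$-th copy of $J$.

Given $M_1,\dots,M_p$, there remain $\sum_l(r-2|M_l|)\le pr$ points. They can be matched in at most $\prod_lw_{M_l}$ ways. This proves the first claim.

At most $\binom rl r^{(r-l)/2}$ matchings of $J$ leave exactly $l$ points unmatched. Hence $\sum_Mw_M\le(\sqrt r+\sqrt{pr})^r$, which gives the second claim. ∎

### 2.2 Small trees control large trees

Write $|\tau|$ for the number of leaves of $\tau$, and $\tau=\tau'\vee\tau''$ for its decomposition at the root. Trees may carry labels on their leaves. The next proof follows the larger subtree, as in a heavy-path decomposition.

**Lemma 6.** *Let $D\ge2$ and $n_*\ge1$. Let $y,z\ge0$ be functions on a family of trees that is closed under taking subtrees. Assume:*

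* *$z(\tau)\le1$ if $|\tau|=1$, and $y(\tau)\le1$ if $|\tau|\le n_*$;*
* *$z(\tau'\vee\tau'')\le\min\big(y(\tau')z(\tau''),\,z(\tau')y(\tau'')\big)$;*
* *$y(\tau)\le(D|\tau|)^{d/2}z(\tau)$.*

*Then $y(\tau),z(\tau)\le e^{\varepsilon|\tau|}$ for all $\tau$, where $\varepsilon=\frac d{2n_*}\log(2Dn_*)$.*

*Proof.* The first two assumptions give $z(\tau)\le1$ for $|\tau|\le n_*$. The function $\Psi(n)=e^{\varepsilon n}(2Dn)^{-d/2}$ satisfies $\Psi(n_*)=1$. It increases on $[n_*,\infty)$, because $\varepsilon\ge d/(2n_*)$.

We show by induction that $z(\tau)\le\Psi(n)$ when $n=|\tau|>n_*$. Let the two subtrees have $n'\le n''$ leaves, and use $y$ on the smaller one.

If $n'\le n_*$, then $z(\tau)\le\Psi(\max(n'',n_*))\le\Psi(n)$. Otherwise, since $n\le2n''$,
$$z(\tau)\le(Dn')^{d/2}\Psi(n')\Psi(n'')=e^{\varepsilon n}(4Dn'')^{-d/2}\le\Psi(n).$$
The third assumption now gives the bound for $y$. ∎

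### 2.3 Proof of Theorem 4

Let $\Lambda_1=\{|k|\le N_1\}$, and let $\Lambda_j=\{N_{j-1}<|k|\le N_j\}$ for $j\ge2$. For $k\in\Lambda_j$, put $h_{k,a}=2^{\gamma j}e_{k,a}$. By (2) and (H3), $\sum\|h_{k,a}\|_X^2\le C\mathcal N^2$. By homogeneity we may therefore assume
$$\beta=1,\qquad\sum_{k,a}\|h_{k,a}\|_X^2\le1,$$
and prove (3) with $K=C\lambda$.

A *marked tree* is a tree with a label in $\{0,1,\dots,A\}$ on each leaf. Leaves labelled $0$ are *filled*. The others are *free*, and they form a set $I$.

For $\mathbf k\in(\mathbb Z^d)^I$, define $\tau_j(\mathbf k)$ by putting $V_j$ at each filled leaf and $h_{k_i,a_i}$ at each free leaf $i$, where $a_i$ is its label. If $|\tau|=n$, the spectrum of $\tau_j(\mathbf k)$ lies in a ball of radius $n(N_j+R_0)$. Only the centre of this ball depends on $\mathbf k$. So these expressions are well defined in $X$, and (2) gives

$$\|\tau_j(\mathbf k)\|_Y\le(D_jn)^{d/2}\|\tau_j(\mathbf k)\|_Z,\qquad D_j=CN_j\ge2. \tag{7}$$

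**Parameters.** For $j\ge0$, set
$$n_j=(j+1)^22^j,\qquad\varepsilon_j=\frac d{2n_j}\log(2D_jn_j),\qquad\Theta_j=e^{\varepsilon_0+\dots+\varepsilon_j}.$$
Set $b_0=0$. For $j\ge1$, with large constants $C_1,C_2$, set
$$q_j=\lambda^2+C_1j^32^j,\qquad\rho_j=C_22^{-\gamma j}\sqrt{q_j},\qquad b_j=b_{j-1}+A\rho_j.$$
Since $\varepsilon_j\le C(j+1)^{-2}$ and $\gamma>\frac12$,

$$\sup_j\Theta_j\le C,\qquad\sup_jb_j\le C\lambda. \tag{8}$$

We take $C_1$ large enough that $q_j\ge2n_j$ and $q_j\ge d\log\big(n_j(N_j+R_0)\big)$.

**Inductive statement $\mathcal P_j$.** Every marked tree with $n$ leaves, of which $f$ are filled, satisfies
$$\big[\|\tau_j\|_Y\big]\le\Theta_j^nb_j^f,\qquad\big[\|\tau_j\|_Z\big]\le\Theta_j^nb_j^f.$$
Here $0^0=1$, and the brackets act on the free indices.

For $j=0$, trees with a filled leaf vanish. For the other trees, apply Lemma 6 with $n_*=1$, using (H2), (6) and (7). This proves $\mathcal P_0$.

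Now let $j\ge1$. The event $\mathcal P_{j-1}$ depends only on the $g_k$ with $k\in\Lambda_1\cup\dots\cup\Lambda_{j-1}$. Fix values of these variables for which it holds. In Steps 1 and 2, probabilities and $L^p_\omega$ norms refer only to $(g_k)_{k\in\Lambda_j}$.

**Step 1: revealing the next block in a small tree.** Let $\tau$ be a marked tree with $n\le n_j$ leaves, of which $f$ are filled. Let $J\subset I$ have $r\ge1$ elements, and let $M'$ be a matching of $I\setminus J$. For $\mathbf k'\in(\mathbb Z^d)^{I\setminus J}$, put

$$W(\mathbf k')=2^{-\gamma jr}\sum_{\mathbf k\in\Lambda_j^J}\tau_{j-1}(\mathbf k,\mathbf k')\prod_{i\in J}g_{k_i,a_i}. \tag{9}$$

Choose an even $p$ with $q_j/r\le p<q_j/r+2$. Then $q_j\le pr\le2q_j$.

The spectrum of $W(\mathbf k')$ lies in a ball of radius $R=n_j(N_j+R_0)$, and $R^{d/p}\le e^r$. Apply (2) and Minkowski's inequality, then Lemma 5 at each point of $\Sigma\times\mathbb R^d$, and then (4). This gives

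$$\begin{aligned}\big\|\,\|W(\mathbf k')\|_Y\big\|_{L^p_\omega}&\le Ce^r\,\|\Gamma W(\mathbf k')\|_{L^2_\Sigma L^p_xL^p_\omega}\\&\le Ce^r2^{-\gamma jr}\sum_Mw_M\big[\|\Gamma\tau_{j-1}(\cdot,\mathbf k')\|_{L^2_\Sigma L^p_x}\big]_M.\end{aligned}$$

By the inequalities of Hölder and Young,
$$\|\Gamma v\|_{L^2_\Sigma L^p_x}\le\tfrac2p\|v\|_Z+\big(1-\tfrac2p\big)\|v\|_Y.$$
We now apply $[\,\cdot\,]_{M'}$ and use (4), (5) and $\mathcal P_{j-1}$. For $C_2$ large,

$$\Big\|\big[\|W\|_Y\big]_{M'}\Big\|_{L^p_\omega}\le C\big(2e\,2^{-\gamma j}\sqrt{2q_j}\big)^r\,\Theta_{j-1}^nb_{j-1}^f\le(\rho_j/e)^r\,\Theta_{j-1}^nb_{j-1}^f.$$

By Markov's inequality, the bound

$$\big[\|W\|_Y\big]_{M'}\le\rho_j^r\,\Theta_{j-1}^nb_{j-1}^f \tag{10}$$

fails with probability at most $e^{-rp}\le e^{-q_j}$.

**Step 2: the union bound.** Apply Lemma 5 with $r=1$ in the subspace given by (H3), followed by Markov's inequality. This shows that

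$$\|V_j-V_{j-1}\|_Z\le A\rho_j \tag{11}$$

fails with probability at most $e^{-q_j}$. The number of triples $(\tau,J,M')$ in Step 1 is at most
$$\sum_{n\le n_j}\big(8(A+1)n\big)^n\le\exp(Cj^32^j).$$
For $C_1$ large, (11) and all the bounds (10) therefore hold outside an event of probability at most $2^{-j}e^{-\lambda^2}$.

**Step 3: proof of $\mathcal P_j$.** Assume these bounds, and assume (11) at all earlier stages. Let $\tau$ be a marked tree with $n\le n_j$ leaves, of which $f$ are filled. At each filled leaf, expand
$$V_j=V_{j-1}+\sum_{a=1}^A2^{-\gamma j}\sum_{k\in\Lambda_j}g_{k,a}h_{k,a}.$$
One of the resulting terms is $\tau_{j-1}$. For each $r\ge1$ there are $\binom frA^r$ terms of the form (9), each with $f-r$ filled leaves. Thus
$$\big[\|\tau_j\|_Y\big]\le\Theta_{j-1}^n\sum_{r=0}^f\binom fr(A\rho_j)^rb_{j-1}^{f-r}=\Theta_{j-1}^nb_j^f.$$

For marked trees of any size, define
$$y(\tau)=\frac{[\|\tau_j\|_Y]}{\Theta_{j-1}^nb_j^f},\qquad z(\tau)=\frac{[\|\tau_j\|_Z]}{\Theta_{j-1}^nb_j^f}.$$
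We have just shown that $y\le1$ when $n\le n_j$. Also $z\le1$ on single leaves, by the normalization of the $h_{k,a}$ and because $\|V_j\|_Z\le b_j$.

The denominator is multiplicative under $\vee$. So (H2) and (6) give the second assumption of Lemma 6, and (7) gives the third. Lemma 6 yields $y,z\le e^{\varepsilon_jn}$ for all marked trees, which is $\mathcal P_j$.

**Conclusion.** Sum over $j$ the probability that the first failure occurs at stage $j$. With probability at least $1-e^{-\lambda^2}$, both $\mathcal P_j$ and (11) hold for every $j$. Taking all leaves filled and using (8) gives (3) for finite $j$.

By (11), $V_j$ converges in $Z$, and its limit satisfies (3) by lower semicontinuity. Suppose the assertions about the limit hold for $\tau'$ and $\tau''$, and let $\tau=\tau'\vee\tau''$. Then $\tau(V_\infty)$ is defined in $Z$. Applying (H2) with the differences placed in $Z$ gives $\tau(V_j)\to\tau(V_\infty)$ in $Z$. Lower semicontinuity gives (3) for $j=\infty$. Induction on $|\tau|$ finishes the proof. ∎

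**Corollary 7.** *Work on the event of Theorem 4, and suppose $8\beta K\le1$. Let $v^{(0)}=V_\infty$ and $v^{(l+1)}=V_\infty+\mathcal B(v^{(l)},v^{(l)})$. Then there is $v\in X$ with*
$$\|v^{(l)}\|_X\le2K,\qquad\|v^{(l)}-v\|_X\le2^{-l}K.$$
*It is the unique solution of $v=V_\infty+\mathcal B(v,v)$ with $\|v\|_X\le2K$. The corresponding solutions $v_j$ with input $V_j$ converge to $v$ in $Z$.*

*Suppose also that $Z'\hookrightarrow Z$ is a Banach space, that $\sup_{1\le j\le\infty}\|V_j\|_{Z'}<\infty$, and that*

$$\|\mathcal B(v,w)\|_{Z'}\le\beta\big(\|v\|_Y\|w\|_{Z'}+\|v\|_{Z'}\|w\|_Y\big)\qquad(v,w\in X\cap Z'). \tag{12}$$

*Then $v^{(l)}\to v$ geometrically in $Z'$, and the $v_j$ are bounded in $Z'$.*

*Proof.* The iterate $v^{(l)}$ is the sum of $\tau(V_\infty)$ over trees of height at most $l$. Every other tree has at least $l+2$ leaves. By (3), the $X$ norms of the trees with $n$ leaves sum to at most $2^{1-n}K$.

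Hence $v=\sum_\tau\tau(V_\infty)$ solves the equation and satisfies the stated bounds. By dominated convergence, $v_j=\sum_\tau\tau(V_j)$ tends to $v$ in $Z$. Two solutions $v,w$ in the ball satisfy $\|v-w\|_Z\le4\beta K\|v-w\|_Z$, so they agree.

Finally, (3), (12) and induction give $\|\tau(V_j)\|_{Z'}\le n(\beta K)^{n-1}\|V_j\|_{Z'}$ for $|\tau|=n$. Summing over trees proves the last claims. ∎

## 3. Proof of Theorem 1

The vector $v=\partial u=(v_0,\dots,v_d)$ satisfies the symmetric hyperbolic system
$$\partial_tv_0=\sum_{i=1}^d\partial_iv_i+Q(v,v),\qquad\partial_tv_i=\partial_iv_0\quad(1\le i\le d),$$
with data $(\phi_1^\omega,\nabla\phi_0^\omega)$. Conversely, a solution $v$ gives a solution $u=\phi_0^\omega+\int_0^tv_0$ of (1) with $\partial u=v$. The same correspondence holds for the iterates. The linear flow $S(t)$ of this system is a Fourier multiplier that is unitary on $L^2$.

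Take $Z=C([-T,T];L^2)$. Let $\Sigma=[-T,T]$ with measure $dt/(2T)$, let $\Gamma$ be the inclusion, and set
$$\mathcal B(v,w)(t)=\int_0^tS(t-t')\big(Q(v,w)(t'),0\big)\,dt'.$$
Then (H1) is clear, and Hölder's inequality gives (H2) with $\beta=CT$.

For (H3), choose one representative $k$ of each pair $\{k,-k\}$ and let $a=(c,\pm)$. Put $g_{k,a}=g^c_{\pm k}$. Let $e_{k,a}$ be the space-time gradient of the free wave whose only nonzero data component is $P_{\pm k}\phi^c$. Count $k=0$ once, and set all unused entries to zero. The free solutions form a subspace of $Z$ isometric to $L^2$. By Plancherel's theorem, (H3) holds with $\mathcal N=C\|\phi\|_{1,\gamma}$.

Corollary 7 now gives the solution and the stated bounds. Two solutions $v,w\in C_tL^2_x\cap L^2_tL^\infty_x$ with the same data satisfy
$$\|(v-w)(t)\|_{L^2}\le C\Big|\int_0^t\big(\|v\|_{L^\infty}+\|w\|_{L^\infty}\big)\|v-w\|_{L^2}\,dt'\Big|.$$
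Gronwall's inequality gives uniqueness.

If $s>1$, take $Z'=C_tH^{s-1}$. The standard estimate
$$\|fg\|_{H^{s-1}}\lesssim\|f\|_{L^\infty}\|g\|_{H^{s-1}}+\|f\|_{H^{s-1}}\|g\|_{L^\infty}$$
gives (12) with $\beta=C_sT$. The series defining $\phi^\omega$ converges almost surely in $\mathcal H^s$, by almost orthogonality. The last part of Corollary 7 therefore applies. ∎

## 4. Proof of Theorem 2

Let $\alpha=\frac14$, or $\alpha=\frac12$ if only the $Q_{ij}$ occur. Choose $\sigma$ and $\delta>0$ such that
$$-\alpha<\sigma<\min(0,s-1),\qquad\eta:=\alpha(1-6\delta)+\sigma>0.$$
Put $b=\frac12+\delta$ and $b'=\frac12-2\delta$.

### 4.1 The spaces

Set $v_\pm=\frac12(\partial_tu\pm i|D|u)$ and $v=(v_+,v_-)$. Then
$$\partial u=\Pi v:=\sum_\pm(1,\pm D/|D|)v_\pm,$$
and (1) is equivalent to
$$(\partial_t\mp i|D|)v_\pm=\tfrac12Q(\Pi v,\Pi v).$$
We recover $u$ as $\phi_0^\omega+\int_0^t(v_++v_-)$.

Write $\zeta$ for the frequency dual to $t$, and define
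$$\|f\|_{X_\pm^{\sigma,b}}=\big\|\langle\xi\rangle^\sigma\langle\zeta\mp|\xi|\rangle^b\tilde f(\zeta,\xi)\big\|_{L^2},\qquad Z=Z^\sigma=X_+^{\sigma,b}\oplus X_-^{\sigma,b}.$$
Since $b>\frac12$, the space $Z^\sigma$ embeds in $C_tH^\sigma$.

For each dyadic $\theta\le1$, choose a maximal $\theta$-separated set of points $\nu_\kappa\in S^{d-1}$. Partition the sphere into cells $\kappa$, with each $\kappa$ within distance $\theta$ of $\nu_\kappa$. For a sign $\iota$ and dyadic $N,L\ge1$, let $v_\iota^{N,L,\kappa}$ be the sharp Fourier restriction of $v_\iota$ to
$$N\le\langle\xi\rangle<2N,\qquad L\le\langle\zeta-\iota|\xi|\rangle<2L,\qquad\iota\xi/|\xi|\in\kappa.$$
Put $m_\kappa(\xi)=\big(1,\ \theta^{-1}(\iota\xi/|\xi|-\nu_\kappa)\big)$, which is bounded on this region. Define
$$\Gamma v=\Big(c_0N^\sigma L^b\theta^\delta\,m_\kappa(D)v_\iota^{N,L,\kappa}\Big)_{\iota,N,L,\theta,\kappa}.$$
Here $\Sigma$ is the product of this index set, with counting measure, and $\mathbb R_t$. Since $\sum_\theta\theta^{2\delta}<\infty$, Plancherel's theorem gives (H1) for small $c_0$. This defines $Y$ and $X$.

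### 4.2 A deterministic bilinear estimate

**Lemma 8.** *For either sign and every $\sigma'\ge\sigma$,*

$$\|Q(\Pi v,\Pi w)\|_{X_\pm^{\sigma,-b'}}\lesssim\min\big(\|v\|_Y\|w\|_Z,\ \|v\|_Z\|w\|_Y\big), \tag{13}$$

$$\|Q(\Pi v,\Pi w)\|_{X_\pm^{\sigma',-b'}}\lesssim\|v\|_Y\|w\|_{Z^{\sigma'}}+\|v\|_{Z^{\sigma'}}\|w\|_Y. \tag{14}$$

*Proof.* It suffices to treat bounded spectra. Indeed, $v_{<N}\to v$ in $X$ for every $v\in X$, and likewise in $Z^{\sigma'}$. So (13) also proves that the limit defining $Q$ exists.

Consider one scalar null form, written as a bilinear form $q$ on $\mathbb C^{1+d}$. It satisfies $q((1,\nu),(1,\nu))=0$ for $|\nu|=1$. We argue by duality and decompose dyadically. We must estimate
$$\mathcal I=\iint q\big((1,\iota_1D/|D|)f_1,\ (1,\iota_2D/|D|)f_2\big)\,\overline{f_0}\,dx\,dt.$$
Here $f_1,f_2,f_0$ are pieces of $v_{\iota_1}$, of $w_{\iota_2}$, and of a unit vector in $X_{\iota_0}^{-\sigma,b'}$, respectively. Each $f_i$ has frequency $N_i$ and modulation $L_i$.

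Put
$$L=\max_iL_i,\qquad\mu=N_1N_2/N_0,\qquad\nu_i=\iota_i\xi_i/|\xi_i|.$$
Since $\xi_0=\xi_1+\xi_2$, the two largest $N_i$ are comparable, and

$$\min(N_1,N_2)\lesssim\mu\lesssim\min(N_1,N_2)^2. \tag{15}$$

*The angle.* We use the standard relation between angle and modulation (compare [KM, KS]). We claim that

$$|\nu_1-\nu_2|\lesssim L^{1/2}\mu^{-\alpha}, \tag{16}$$

apart from one case, described below, in which $\nu_2$ is replaced by $-\nu_2$.

If $\min(N_1,N_2)=1$, the claim is trivial by (15). Otherwise $|\xi_i|\sim N_i$ for $i=1,2$. With $h=\iota_1|\xi_1|+\iota_2|\xi_2|$ we have $\big|h-\iota_0|\xi_0|\big|\lesssim L$. Hence
$$|\xi_1||\xi_2||\nu_1-\nu_2|^2=\big|h^2-|\xi_0|^2\big|\lesssim L\big(|h|+|\xi_0|\big).$$
It follows that $|\nu_1-\nu_2|^2\lesssim L/\min(N_1,N_2)$. By (15), this gives (16) with $\alpha=\frac14$.

If $\iota_1\ne\iota_2$, or if $N_0\gtrsim\max(N_1,N_2)$, then $|h|\lesssim N_0$. In these cases we get (16) with $\alpha=\frac12$.

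The remaining case is $\alpha=\frac12$, $\iota_1=\iota_2$ and $N_0\ll N_1\sim N_2$. Here $L\gtrsim N_1$, so
$$|\nu_1+\nu_2|^2\lesssim N_0^2/N_1^2\lesssim L/\mu.$$
The forms $Q_{ij}$ satisfy $q((1,\nu_1),(1,\nu_2))=-q((1,\nu_1),(1,-\nu_2))$. In this case we therefore replace $\nu_2$ by $-\nu_2$ in what follows.

*The dyadic estimate.* Choose a dyadic $\theta\sim\min(1,L^{1/2}\mu^{-\alpha})$. Decompose $f_1$ and $f_2$ according to $\nu_1\in\kappa$ and $\nu_2\in\kappa'$, at scale $\theta$. By (16), each cell interacts with $O(1)$ cells of the other function. The null condition gives the identity
$$q((1,\nu_1),(1,\nu_2))=q((0,\nu_1-\nu_\kappa),(1,\nu_2))+q((1,\nu_\kappa),(0,\nu_2-\nu_\kappa)).$$
On an interacting pair of cells, the symbol is therefore $\theta$ times a sum of $O(1)$ products. Each product is a component of $m_\kappa(\xi_1)$ times a bounded function of $\xi_2$.

Place the first factor in $L^2_tL^\infty_x$. Of the other two factors, place the one with smaller modulation in $L^\infty_tL^2_x$, at the cost $\min(L_0,L_2)^{1/2}$. Place the last factor in $L^2_{t,x}$. Then sum over the cells by Cauchy–Schwarz.

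Let $y_N,z_N,z^*_N$ be the contributions of frequency $N$ to $\|v\|_Y$, to $\|w\|_Z$, and to the norm of the dual function. Each of these norms is the $\ell^2$ sum of its contributions. We obtain
$$|\mathcal I|\lesssim\theta^{1-\delta}\mu^{-\sigma}\,\frac{\min(L_0,L_2)^{1/2}}{L_1^bL_2^bL_0^{b'}}\;y_{N_1}z_{N_2}z^*_{N_0}.$$
The fraction is at most $L^{-b'}$. Also
$$\theta^{1-\delta}\le\theta^{1-6\delta}\lesssim L^{1/2-3\delta}\mu^{-\alpha(1-6\delta)}.$$
Using (15), we conclude that
$$|\mathcal I|\lesssim L^{-\delta}\min(N_0,N_1,N_2)^{-\eta}\,y_{N_1}z_{N_2}z^*_{N_0}.$$

The sums over the $L_i$ and over the smallest frequency converge. The sum over the two largest frequencies is bounded by Cauchy–Schwarz. Exchanging the roles of $v$ and $w$ gives the other bound in (13).

For (14), use $N_0^{\sigma'-\sigma}\lesssim\max(N_1,N_2)^{\sigma'-\sigma}$ and place the input of lower frequency in $Y$. ∎

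### 4.3 Conclusion

Fix $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. We use the standard linear estimates; see [GTV, Lemma 2.1]. For every real $r$ and $0<T\le1$,
$$\|\chi(t)e^{\pm it|D|}f\|_{X_\pm^{r,b}}\lesssim\|f\|_{H^r},$$
$$\Big\|\chi(t/T)\int_0^te^{\pm i(t-t')|D|}F(t')\,dt'\Big\|_{X_\pm^{r,b}}\lesssim T^{1-b-b'}\|F\|_{X_\pm^{r,-b'}}.$$
The second requires $0\le b'<\frac12$ and $0\le b\le1-b'$. Both conditions hold here, and $1-b-b'=\delta$.

Define
$$\mathcal B(v,w)_\pm=\tfrac12\chi(t/T)\int_0^te^{\pm i(t-t')|D|}Q(\Pi v,\Pi w)(t')\,dt'.$$
Lemma 8 gives (H2), and also (12) for $Z'=Z^{s-1}$, with $\beta=CT^\delta$.

Define $g_{k,a}$ and $e_{k,a}$ as in Section 3, now using the pairs of free half-waves multiplied by $\chi(t)$. The space $Z$ is a Hilbert space. Since $\sigma<s-1$, (H3) holds with $\gamma=1$ and $\mathcal N=C\|\phi\|_{\mathcal H^s}$. As before, the $V_j$ converge almost surely in $Z'$.

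Corollary 7 now applies. On $[-T,T]$ the cutoffs equal $1$, so its iterates correspond to the Picard iterates of (1). They converge geometrically in $Z^{s-1}$, and hence $u^{(n)}\to u$ geometrically in $C_t\mathcal H^s$. The limit is the unique fixed point in the ball $\|v\|_X\le2K$.

For finite $j$, the part of $v_j$ coming from trees with $n$ leaves has spectrum in $\{|\xi|\le CnN_j\}$ and $Z$ norm at most $2^{1-n}K$. So $v_j$ lies in $C_tH^r$ for every $r$, and it gives the smooth solution with truncated data. The $v_j$ converge in $C_tH^\sigma$ and are bounded in $C_tH^{s-1}$. Interpolation gives the last assertion of Theorem 2. ∎

## 5. Proof of Theorem 3

Near the origin, $\psi=1$ and all its other integer translates vanish. In this section, $\chi$ is a real Schwartz function on $\mathbb R^d$ whose spectrum lies in a small ball inside that neighbourhood. We choose it positive on $[0,2\pi]^d$, which can be arranged by dilation.

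### Part (a)

We combine Sidon's argument for lacunary series with blow-up along characteristics, the mechanism used in [L]. Take
$$\phi_0=0,\qquad\phi_1=\chi(x)\sum_{j\ge2}\frac{\cos(3^jx_1)}{j\log j}.$$
Then $\|\phi\|_{1,1/2}^2\lesssim\sum_j(j\log^2j)^{-1}<\infty$. The randomized datum is $\phi_1^\omega=\chi(x)G(x_1)$, where
$$G(y)=\sum_{j\ge2}\epsilon_j\frac{\cos(3^jy)}{j\log j},\qquad\epsilon_j=\pm1.$$

The Riesz product $\prod_{j=2}^J(1+\epsilon_j\cos3^jy)$ is nonnegative and has mean $1$ on $[0,2\pi]$. Its product with $G$ has mean $\frac12\sum_{j=2}^J(j\log j)^{-1}$, which tends to infinity. So $G$ is essentially unbounded above on $[0,2\pi]$, for every choice of signs.

Suppose that $u$ is a real solution in $C([0,T];\mathcal H^1)$. Replacing $u$ by $-u$ if necessary, we may assume that the nonlinearity $F$ satisfies $F\ge(\partial_*u)^2$, where $\partial_*$ is $\partial_t$ or $\partial_1$.

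Write $x=(y,x')$. Choose a nonnegative $\rho\in C_c^\infty((0,2\pi)^{d-1})$ with integral $1$, and set
$$U=\int u\rho\,dx',\qquad H=\int F\rho\,dx',\qquad E=\int u\,\Delta_{x'}\rho\,dx'.$$
Then $U_{tt}-U_{yy}=H+E$, with $0\le H\in C_tL^1_y$ and $E\in C_tH^1_y\subset L^\infty$.

The functions $U_\pm=U_t\pm U_y$ belong to $C_tL^2_y$. They have representatives such that, for almost every $y$ and all $t\in[0,T]$,

$$U_\pm(t,y\mp t)=U_\pm(0,y)+\int_0^t(H+E)(t',y\mp t')\,dt'. \tag{17}$$

Since $H\ge0$, comparison with the values at times $0$ and $T$ gives
$$|U_-(t,y+t)|\le R(y):=|U_-(0,y)|+|U_-(T,y+T)|+T\|E\|_\infty.$$
As $R\in L^2+L^\infty$, the constant
$$K_0=T\|E\|_\infty+\tfrac14\sup_y\int_0^TR(y-2t)^2\,dt$$
is finite.

Jensen's inequality gives $H\ge(\partial_*U)^2\ge\frac18U_+^2-\frac14U_-^2$. By (17) and Fubini's theorem, for almost every $y$ the continuous function $a(t)=U_+(t,y-t)$ satisfies
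$$a(t)\ge r(t):=a(0)-K_0+\tfrac18\int_0^ta(t')^2\,dt',\qquad0\le t\le T.$$

Now $a(0)=G(y)\int\chi(y,x')\rho(x')\,dx'$ is essentially unbounded above. So we can choose such a $y$ with $r(0)>8/T$. Then $r>0$ and $r'\ge r^2/8$ on $[0,T]$. This gives $1/r(T)\le1/r(0)-T/8<0$, a contradiction.

The iterates are real, so a limit of them in $C_t\mathcal H^1$ would be a real solution. Hence they do not converge in that space. ∎

### Part (b)

Let $M_j=3\cdot4^j$, and take
$$\phi_0=\chi(x)\sum_{j\ge1}M_j^{-1/2}\big(\cos M_jx_1,\ \sin M_jx_1\big),\qquad\phi_1=0.$$
These data lie in $\mathcal H^s$ for every $s<\frac12$. The free wave is $u^{(0)}=\sum_j(\epsilon_j\operatorname{Re}w_j,\ \epsilon_j'\operatorname{Im}w_j)$, with signs $\epsilon_j,\epsilon'_j$, where
$$w_j=\cos(t|D|)\big(M_j^{-1/2}e^{iM_jx_1}\chi\big)=\tfrac12M_j^{-1/2}\sum_\pm e^{iM_j(x_1\pm t)}\chi_{\pm,j}.$$
Here $\widehat{\chi_{\pm,j}}=e^{\pm it(|\xi+M_je_1|-M_j)}\hat\chi$. Thus $\chi_{\pm,j}$ converges to $\chi_\pm:=\chi(x\pm te_1)$, locally uniformly with all derivatives.

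Expand $Q_{12}(\overline{w_j},w_j)=2iQ_{12}(\operatorname{Re}w_j,\operatorname{Im}w_j)$. The terms with opposite signs are convergent amplitudes times $e^{\pm2iM_jt}$, so they tend to zero in distributions. The terms with equal signs give
$$Q_{12}(\operatorname{Re}w_j,\operatorname{Im}w_j)\longrightarrow-\tfrac14\sum_\pm\chi_\pm\,\partial_2\chi_\pm.$$
This limit is continuous and does not vanish identically at $t=0$.

Raising the truncation from $N=4^j$ to $N=4^{j+1}$ changes the nonlinearity by $\epsilon_j\epsilon_j'Q_{12}(\operatorname{Re}w_j,\operatorname{Im}w_j)$ plus interactions with the earlier waves. Those interactions have $L^2_x$ norm $O(M_j)$ and spectrum in $\{|\xi|\ge M_j/2\}$, so they tend to zero in distributions. The increments therefore do not tend to zero, and the truncated nonlinearities do not converge. ∎

**Remark.** The endpoint $s=\frac12$ for $Q_{ij}$ is not decided here. I also do not claim that $\frac34$ is optimal for $Q_0$ and $Q_{0j}$.
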